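\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\regret}{regret}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf No-regret local search for online submodular matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

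\begin{document}
\maketitle

\begin{abstract}
We study the online maximization of adversarially chosen submodular functions over the matchings of a graph.
For every fixed $\eps>0$, we give a polynomial-time algorithm whose $(1/2-\eps)$-regret for monotone functions grows as $\sqrt{T}$, even under bandit feedback.
For nonmonotone functions we obtain the factor $1/4-\eps$.
These are the factors of offline local search with long augmenting paths, which earlier offline-to-online reductions do not reach.
We also obtain the factor $1/(k+1)$ for the intersection of $k$ matroids.
The proofs combine Blackwell approachability with an exchange argument that reads only a few vertices of the optimal matching at a time.
\end{abstract}

\section{Introduction}
A set function $f:2^E\to\bbR$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq E$, and \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$.
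In \emph{submodular matching}, $E$ is the edge set of a graph and we seek a matching of maximum value.
This is the basic model of assignment with diminishing returns and capacities on both sides.
For monotone $f$, the greedy algorithm is a $1/3$-approximation~\cite{FNW78}.
Local search along alternating paths of length $O(1/\eps)$ improves the factor to $1/2-\eps$, and gives $1/4-\eps$ for nonnegative nonmonotone $f$.
This was shown by Lee, Sviridenko, and Vondr\'ak~\cite{LSV10} for two matroids, and by Feldman, Naor, Schwartz, and Ward~\cite{FNSW11} for general graphs.
A recent paper~\cite{FPT26} still lists $1/(2+\eps)$ as the best known polynomial-time factor for two matroids.

In the \emph{online} problem, the matching has to be chosen before the objective is known.
In each round $t=1,\dots,T$, a player picks $S_t$ from a feasible family $\caX$ and then earns $f_t(S_t)$, where $f_t$ is a submodular function chosen by an adversary.
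For a factor $\alpha>0$, the player is judged by the \emph{$\alpha$-regret}
\begin{align}
\regret_\alpha=\alpha\max_{O\in\caX}\sum_{t=1}^T f_t(O)-\sum_{t=1}^T f_t(S_t).
\end{align}
The aim is to make its expectation $o(T)$, in polynomial time, for the same $\alpha$ that is available offline.

This aim has been met for a cardinality constraint~\cite{SG08}, for one matroid~\cite{GKS14}, and without constraints~\cite{RW18}.
In each case the offline algorithm is of greedy type, and each of its steps is replaced by a learner.
For matchings a gap has remained.
The best online guarantees we know of come from online continuous greedy~\cite{CHK18} followed by contention resolution~\cite{BZ22}.
They are about $0.30$ for bipartite graphs and $0.27$ for general graphs.
Even a lossless conversion of the greedy algorithm would stop at $1/3$.
Can the factor of local search be achieved online?

\subsection{Our contribution}

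\begin{figure}[t]
\hrule\smallskip
\begin{algorithmic}
\FOR{$t=1,\dots,T$}
\STATE Knowing the earlier rounds, the adversary fixes a submodular function $f_t:2^E\to[0,1]$.
\STATE Without seeing $f_t$, the player draws a matching $S_t$ and earns $f_t(S_t)$.
\STATE The player gets a value oracle for $f_t$ (under bandit feedback, only the number $f_t(S_t)$).
\ENDFOR
\end{algorithmic}
\smallskip\hrule
\caption{The online submodular matching protocol.}\label{fig:protocol}
\end{figure}

We answer this question affirmatively.
Let $G=(V,E)$ be a loopless graph, possibly with parallel edges, and let $n=|V|+|E|$.
The protocol is given in Figure~\ref{fig:protocol}.
Our algorithms run in time polynomial in $n$ and $T$ for each fixed $\eps>0$, and have the following guarantees.

\begin{itemize}
\item For monotone functions, the expected $(1/2-\eps)$-regret is at most $n^{O(1/\eps)}\sqrt T$.
Against an adversary who fixes all functions in advance, the same bound holds under bandit feedback.
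\item For nonmonotone functions, the expected $(1/4-\eps)$-regret is at most $n^{O(1/\eps)}\sqrt T$.
\item For monotone functions over the common independent sets of $k$ arbitrary matroids on $E$, the expected $\frac1{k+1}$-regret is $O(|E|\sqrt T)$.
\end{itemize}

Local search has no fixed sequence of steps to which learners could be attached.
It may visit any of exponentially many matchings, and the useful moves change from one matching to the next.
We therefore index the moves by \emph{views} of the unknown optimum $O$.
A view consists of $O(1/\eps)$ vertices together with the edges of $O$ that meet them, and it defines a random move from \emph{every} matching.
We show that the inequality behind the offline analysis is a sum over the views of $O$, with coefficients that do not depend on the current matching.
Hence it suffices to have no regret against each of polynomially many moves.
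This is an approachability problem, and a short random walk satisfies Blackwell's condition for it.
The walk need not mix.

We do not claim that these factors are optimal; the offline threshold is itself unknown.
Moreover, the factor $1/2-\eps$ uses the locality of exchanges between matchings.
For two arbitrary matroids we prove only $1/3$.

\subsection{Related work}
Kakade, Kalai, and Ligett~\cite{KKL09} convert any approximation algorithm into an online algorithm when the rewards are linear in polynomially many features.
Submodular functions have no such representation.
The technique of isolating an auxiliary game with vector payoffs, and solving it by approachability, was used by Soma~\cite{Soma19} for $k$-submodular maximization and by Niazadeh et al.~\cite{NGWSB21} for a general class of greedy algorithms.
A learned exchange rule was recently used for bandit maximization over a single matroid~\cite{Exchange26}.

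Regret against a family of transformations, and its connection to fixed points, goes back to~\cite{GJ03,BM07,HK07}.
Bowling and Zinkevich~\cite{BZ12} studied such regret on a neighborhood graph.
Zhang, Anagnostides, Farina, and Sandholm~\cite{ZAFS24} observed that a uniformly random iterate of a map is an approximate fixed point in expectation.
Section~\ref{sec:game} is an application of these known ideas.
Cutting alternating paths into overlapping windows is the offline argument of~\cite{LSV10,FNSW11}, and the use of a second, disjoint solution for nonmonotone functions is due to Lee, Mirrokni, Nagarajan, and Sviridenko~\cite{LMNS10}.
Our contribution is the decomposition by views that joins the two lines of work.
For many matroids, offline factors better than $1/(k+1)$ are known~\cite{LSV10,FW26,ST26}, and we do not match them.

\subsection{Organization}
Section~\ref{sec:pre} collects the tools.
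Section~\ref{sec:mono} introduces the deviation game and proves the result for monotone functions.
Section~\ref{sec:ext} treats nonmonotone functions, bandit feedback, and matroid intersection.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, and $\Delta_N$ for the probability simplex in $\bbR^N$.
The $a$th unit vector is $\be_a$, and $\bone_X$ is the indicator vector of $X$.
For $M\subseteq E$ and $U\subseteq V$, let $M[U]$ be the set of edges of $M$ with \emph{at least one} endpoint in $U$.

A \emph{kernel} on a finite set $\caX$ is a stochastic matrix $K$ indexed by $\caX$.
It describes a random move from $S$ to $S'\sim K(S,\cdot)$.
For $f:\caX\to\bbR$ we write $Kf(S)=\sum_{S'}K(S,S')f(S')$.
Running times count arithmetic operations and oracle calls.

\subsection{Submodular functions}
Let $h:2^X\to\bbR$ be submodular with $h(\emptyset)=0$.
Order $X$ as $e_1,e_2,\dots$, and define the \emph{greedy weights} by $w(e_i)=h(\{e_1,\dots,e_i\})-h(\{e_1,\dots,e_{i-1}\})$.
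Writing $w(A)=\sum_{e\in A}w(e)$, submodularity gives
\begin{align}\label{eq:greedy}
h(A)\ge w(A)\quad(A\subseteq X),\qquad h(X)=w(X).
\end{align}
Taking a nonnegative combination of these inequalities yields the following standard fact, which does not require monotonicity.

\begin{lemma}\label{lem:cover}
Let $A_j\subseteq X$ and $\omega_j\ge0$ satisfy $\sum_{j:e\in A_j}\omega_j=c$ for every $e\in X$.
Then $\sum_j\omega_jh(A_j)\ge c\,h(X)$.
\end{lemma}

If $f$ is submodular, $A\cap S=\emptyset$, and $B\subseteq S$, then the submodular inequality for $S$ and $(S\setminus B)\cup A$ reads
\begin{align}\label{eq:split}
f((S\setminus B)\cup A)-f(S)\ \ge\ [f(S\cup A)-f(S)]+[f(S\setminus B)-f(S)].
\end{align}

\subsection{Approachability and online linear optimization}
Blackwell~\cite{Bla56} showed that a player can steer an average vector payoff to a convex set if she can force the expected payoff into each halfspace containing the set.
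The halfspaces can be selected by an algorithm for online linear optimization~\cite{ABH11}.
We use two such algorithms.
Both are deterministic, so their guarantees hold for every realization of a random payoff sequence.

\begin{theorem}[{Exponential weights~\cite[Theorem~2.2]{CBL06}}]\label{thm:hedge}
Let $\bg_1,\dots,\bg_T\in[-B,B]^N$, and define $\bp_t\in\Delta_N$ by $p_t(a)\propto\exp(\eta\sum_{s<t}g_s(a))$, where $\eta=B^{-1}\sqrt{2\ln N/T}$.
Then
\[
\max_{a\in[N]}\sum_{t\in[T]} g_t(a)\le\sum_{t\in[T]}\bp_t^\top\bg_t+B\sqrt{2T\ln N}.
\]
\end{theorem}

\begin{theorem}[Online gradient ascent~\cite{Zin03}]\label{thm:ogd}
Let $P\subseteq[0,1]^m$ be closed and convex, and let $\bd_1,\dots,\bd_T\in[0,1]^m$.
Let $\bx_1\in P$, and let $\bx_{t+1}$ be the Euclidean projection of $\bx_t+\bd_t/\sqrt T$ onto $P$.
Then $\sum_{t\in[T]}\bd_t^\top(\bx-\bx_t)\le m\sqrt T$ for all $\bx\in P$.
\end{theorem}

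\section{No $(1/2-\eps)$-regret algorithm for monotone functions}\label{sec:mono}

\subsection{The deviation game}\label{sec:game}
The \emph{deviation game} is played on a finite set $\caX$, possibly of exponential size, with a known element $S^0$.
At the start of round $t$, the player is given $N$ kernels $K_{t,1},\dots,K_{t,N}$ on $\caX$, and a hidden function $f_t:\caX\to[0,1]$ is fixed.
These may depend on everything that happened earlier.
Using fresh randomness, the player draws $S_t\in\caX$.
She then observes the vector $\bg_t\in[-1,1]^N$ given by
\begin{align}\label{eq:gain}
g_t(a)=K_{t,a}f_t(S_t)-f_t(S_t).
\end{align}
Thus $g_t(a)$ is the expected profit from applying move $a$ to her choice.
She wants the average of the vectors $\bg_t$ to approach the nonpositive orthant.

\begin{algorithm}[t]
\caption{A strategy for the deviation game}\label{alg:game}
\begin{algorithmic}[1]
\STATE Let $L=\lceil\sqrt T\rceil$.
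\FOR{$t\in[T]$}
\STATE Compute $\bp_t$ from $\bg_1,\dots,\bg_{t-1}$ as in Theorem~\ref{thm:hedge}, with $B=1$.
\STATE Draw $J$ uniformly from $\{0,\dots,L-1\}$, and set $S\gets S^0$.
\STATE Repeat $J$ times: draw $a\sim\bp_t$, and replace $S$ by a sample from $K_{t,a}(S,\cdot)$.
\STATE Output $S_t=S$ and observe $\bg_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:game}
Algorithm~\ref{alg:game} satisfies
\[
\E\Big[\max_{a\in[N]}\sum_{t\in[T]}g_t(a)\Big]\le\rho(N,T):=\sqrt{2T\ln N}+\sqrt T.
\]
\end{theorem}

The halfspace condition is supplied by the next lemma.

\begin{lemma}\label{lem:walk}
Let $K$ be a kernel and let $J$ be uniform on $\{0,\dots,L-1\}$.
Let $S$ be the result of $J$ steps of $K$ from $S^0$.
Then $\E[Kf(S)-f(S)]\le1/L$ for every $f:\caX\to[0,1]$.
\end{lemma}
\begin{proof}
The expectation equals
\[
\frac1L\sum_{j=0}^{L-1}\big(K^{j+1}f(S^0)-K^jf(S^0)\big)=\frac{K^Lf(S^0)-f(S^0)}{L}\le\frac1L.\qedhere
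\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Condition on everything that is fixed before $S_t$ is drawn.
This includes $\bp_t$, $f_t$, and the kernels.
For $K=\sum_ap_t(a)K_{t,a}$ we have $\bp_t^\top\bg_t=Kf_t(S_t)-f_t(S_t)$, so Lemma~\ref{lem:walk} gives $\E[\bp_t^\top\bg_t]\le1/L$.
Now take expectations in Theorem~\ref{thm:hedge} and use $T/L\le\sqrt T$.
\end{proof}

\subsection{Moves indexed by views}
Let $\caX$ be the set of matchings of $G$, let $S^0=\emptyset$, and fix an integer $\ell\ge1$.
Let $\caU$ be the family of nonempty sets of at most $2\ell+2$ vertices.

\begin{definition}
A \emph{view} is a pair $(U,M)$, where $U\in\caU$ and $M$ is a matching with $M[U]=M$.
\end{definition}

We have $|\caU|\le n^{2\ell+2}$, and the number $N$ of views is at most $n^{4\ell+4}$.
Each matching $O$ has one view $(U,O[U])$ for every $U\in\caU$.

\begin{lemma}\label{lem:views}
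There are kernels $K_{(U,M)}$ on $\caX$, one for each view, whose rows can be listed in polynomial time and which have the following property.
For all matchings $S,O$ and every nonnegative submodular function $f$,
\begin{align}\label{eq:views}
f(S\cup O)+f(S\cap O)\le\Big(2+\frac1\ell\Big)f(S)+2\sum_{U\in\caU}\Big(K_{(U,O[U])}f(S)-f(S)\Big).
\end{align}
\end{lemma}

To construct the kernels, we attach to any two matchings $S$ and $O$ a weighted family of \emph{swaps}.
A swap is a pair $(A,B)$ with $A\subseteq O\setminus S$ and $B\subseteq S\setminus O$, and its \emph{result} is $(S\setminus B)\cup A$.

Let $D$ be the graph formed by the edges of $S\triangle O$.
Its components are paths and even cycles, including cycles of two parallel edges.
Label an edge of $D$ by the letter $\mathsf s$ or $\mathsf o$ according to whether it lies in $S$ or in $O$.
The labels alternate along each component.
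Call a vertex \emph{free} if it has degree one in $D$.
Let $W$ be the word $(\mathsf{so})^\ell\mathsf s$, of length $2\ell+1$.
There are two kinds of swaps.

\begin{description}
\item[Path swaps.]
Let $H$ be a simple path in $D$ with at least one edge, read in either direction.
A \emph{completion} of $H$ is a pair of integers $i,j\ge0$ such that
\begin{itemize}
\item deleting the first $i$ and the last $j$ letters of $W$ leaves the word of $H$;
\item $i=0$ unless the first vertex of $H$ is free, and $j=0$ unless its last vertex is free.
\end{itemize}
Since $W$ is a palindrome, the number $c(H)$ of completions does not depend on the direction.
If $c(H)>0$, include the swap $(H\cap O,H\cap S)$ with weight $c(H)/\ell$.
\item[Cycle swaps.]
For each cycle $H$ of $D$ with at most $2\ell$ edges, include $(H\cap O,H\cap S)$ with weight $1$ and $(\emptyset,H\cap S)$ with weight $1/\ell$.
\end{description}
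In both cases, the vertex set of $H$ is called the \emph{support} of the swap.
It belongs to $\caU$.

\begin{lemma}\label{lem:swaps}
The swaps of $(S,O)$ have the following properties.
\begin{enumerate}
\item[(a)] The result of every swap is a matching.
\item[(b)] Each edge of $O\setminus S$ is added by swaps of total weight exactly $1$.
Each edge of $S\setminus O$ is removed by swaps of total weight exactly $1+1/\ell$.
\item[(c)] The swaps with a given support $U$ have total weight at most $2$.
\item[(d)] The swaps with support $U$, and their weights, are determined by $S$ and $O[U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The added edges form a matching, so it is enough to show that every edge of $S$ that meets an added edge is removed.
Let $v$ be an endpoint of an added edge, and suppose that $e\in S$ contains $v$.
Then $e\notin O$, so $e$ is an edge of $D$ and $v$ is not free.
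If $v$ has degree two in $H$, then $e\in H$ and $e$ is removed.
Otherwise $H$ is a path that ends at $v$ with the letter $\mathsf o$.
Since $W$ begins and ends with $\mathsf s$, every completion deletes a letter at this end.
This requires $v$ to be free, a contradiction.

(b) Consider a path component of $D$.
Extend its word in both directions to an infinite alternating word by adding dummy letters.
An occurrence of $W$ that contains a real letter determines a subpath $H$, formed by its real letters, and a completion of $H$, which counts its dummy letters on the two sides.
Conversely, each completion of each subpath arises from exactly one occurrence, because the only free vertices are the ends of the component.
Every letter $\mathsf o$ lies in $\ell$ occurrences and every letter $\mathsf s$ lies in $\ell+1$.
Dividing by $\ell$ gives the claim.

A cycle component has no free vertex, so its path swaps come from the subpaths with word exactly $W$, each with weight $1/\ell$.
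If the cycle has at least $2\ell+2$ edges, the same count applies.
If it has at most $2\ell$ edges, it has no such subpath, and its two cycle swaps give the stated totals.

(c) If some swap has support $U$, then the subgraph of $D$ induced by $U$ is connected, and so it is a path or a cycle.
If it is a path, it gives the only swap with support $U$, and it has at most $\ell+1$ completions.
If it is a cycle with at most $2\ell$ edges, the total weight is $1+1/\ell$.
The remaining case is a cycle with exactly $2\ell+2$ edges, which carries $\ell+1$ swaps of weight $1/\ell$.

(d) The paths and cycles of $D$ with vertex set $U$, their labels, and the degrees in $D$ of the vertices of $U$ all depend only on the labeled edges of $D$ that meet $U$.
These edges form the set $S[U]\triangle O[U]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:views}]
Given a view $(U,M)$ and a matching $S$, list the swaps of the pair $(S,M)$ that have support $U$.
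The kernel $K_{(U,M)}$ moves to the result of each such swap with probability half its weight, and stays at $S$ with the remaining probability.
By parts (a) and (c) of Lemma~\ref{lem:swaps}, applied to $(S,M)$, this is a kernel on $\caX$.

Now let $(A_j,B_j)$ be all the swaps of $(S,O)$, with weights $\omega_j$.
By part (d), the pairs $(S,O)$ and $(S,O[U])$ have the same weighted swaps with support $U$.
Therefore
\begin{align*}
2\sum_{U\in\caU}\Big(K_{(U,O[U])}f(S)-f(S)\Big)
&=\sum_j\omega_j\big[f((S\setminus B_j)\cup A_j)-f(S)\big]\\
&\ge\sum_j\omega_j\big[f(S\cup A_j)-f(S)\big]+\sum_j\omega_j\big[f(S\setminus B_j)-f(S)\big]\\
&\ge f(S\cup O)-f(S)+\Big(1+\frac1\ell\Big)\big[f(S\cap O)-f(S)\big].
\end{align*}
The first inequality is \eqref{eq:split}.
The second follows from part (b) and Lemma~\ref{lem:cover}, applied to the submodular functions $A\mapsto f(S\cup A)-f(S)$ on $O\setminus S$ and $B\mapsto f(S\setminus B)-f(S)$ on $S\setminus O$.
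Since $f(S\cap O)\ge0$, this proves \eqref{eq:views}.
\end{proof}

\subsection{Main algorithm}
The views that appear in \eqref{eq:views} depend on $O$ alone.
We can thus sum this inequality over rounds in which both $S$ and $f$ change.

\begin{algorithm}[h]
\caption{Online monotone submodular matching}\label{alg:main}
\begin{algorithmic}[1]
\STATE Start Algorithm~\ref{alg:game} with the $N$ kernels of Lemma~\ref{lem:views}.
\FOR{$t\in[T]$}
\STATE Play the matching $S_t$ output by Algorithm~\ref{alg:game}.
\STATE Using the oracle for $f_t$, compute $g_t(a)=K_af_t(S_t)-f_t(S_t)$ for every view $a$.
\STATE Pass $\bg_t$ to Algorithm~\ref{alg:game}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
If all $f_t$ are monotone, then Algorithm~\ref{alg:main} satisfies
\[
\E\Big[\max_{O\in\caX}\sum_{t\in[T]}f_t(O)-\Big(2+\frac1\ell\Big)\sum_{t\in[T]}f_t(S_t)\Big]\le2n^{2\ell+2}\rho(N,T).
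\]
It takes time $n^{O(\ell)}\sqrt T$ per round and evaluates $f_t$ only on matchings.
\end{theorem}
\begin{proof}
Fix a realization of the game and a matching $O$.
Monotonicity and nonnegativity give $f_t(O)\le f_t(S_t\cup O)+f_t(S_t\cap O)$.
Summing \eqref{eq:views} over $t$, we obtain
\[
\sum_tf_t(O)-\Big(2+\frac1\ell\Big)\sum_tf_t(S_t)
\le2\sum_{U\in\caU}\sum_tg_t\big((U,O[U])\big)
\le2|\caU|\max_a\sum_tg_t(a).
\]
The right-hand side does not depend on $O$.
Maximize over $O$, take expectations, and apply Theorem~\ref{thm:game}.
A round consists of at most $\sqrt T$ random moves and the evaluation of $N$ rows of kernels, which gives the running time.
\end{proof}

We have $1/(2+1/\ell)\ge1/2-1/(4\ell)$, so choosing $\ell=\lceil1/\eps\rceil$ gives our main result.

\begin{corollary}
For every fixed $\eps>0$, online monotone submodular matching has a polynomial-time algorithm with expected $(1/2-\eps)$-regret at most $n^{O(1/\eps)}\sqrt T$.
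\end{corollary}

\begin{remark}
For $T\ge n^{16}$, we may instead take the largest $\ell$ with $n^{2\ell+2}\le T^{1/4}$.
The running time is then a fixed polynomial in $n$ and $T$, and the expected $1/2$-regret is $O(T\log n/\log T)=o(T)$.
\end{remark}

\begin{remark}
The corollary extends to $b$-matchings.
Replace each vertex $v$ by $\min\{b(v),|E|\}$ copies, and each edge $uv$ by one edge for every pair of copies of $u$ and $v$.
Evaluate a set of new edges by applying $f_t$ to the set of their originals.
This function is monotone and submodular, and the matchings of the new graph map onto the $b$-matchings of $G$.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Nonmonotone functions}
We run two copies of Algorithm~\ref{alg:game}.
The first produces $S_t$ as before.
The second is then run with the kernels
\[
K'_{t,(U,M)}=K_{(U,M\setminus S_t)},
\]
and produces a matching $S'_t$.
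Its walk starts at $\emptyset$ and never adds an edge of $S_t$, so $S_t\cap S'_t=\emptyset$.
The player plays one of $S_t$ and $S'_t$ uniformly at random.
She then gives the two copies their vectors $\bg_t$ and $\bg'_t$, defined by \eqref{eq:gain}.

\begin{theorem}
For $\ell=\lceil1/\eps\rceil$ and arbitrary submodular functions $f_t:2^E\to[0,1]$, this algorithm has expected $(1/4-\eps)$-regret at most $n^{O(1/\eps)}\sqrt T$.
\end{theorem}
\begin{proof}
Fix a matching $O$, and let $O_t=O\setminus S_t$.
Since $S_t$ and $S'_t$ are disjoint, $(S_t\cup O)\cap(S'_t\cup O_t)=O_t$.
Using submodularity and nonnegativity twice,
\[
f_t(S_t\cup O)+f_t(S'_t\cup O_t)+f_t(S_t\cap O)\ge f_t(O_t)+f_t(S_t\cap O)\ge f_t(O).
\]
Apply \eqref{eq:views} to $(S_t,O)$ and to $(S'_t,O_t)$.
Because $O_t[U]=O[U]\setminus S_t$, the kernels in the second application are $K'_{t,(U,O[U])}$.
Hence
\[
f_t(O)\le\Big(2+\frac1\ell\Big)\big(f_t(S_t)+f_t(S'_t)\big)+2\sum_{U\in\caU}(g_t+g'_t)\big((U,O[U])\big).
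\]
Theorem~\ref{thm:game} applies to both copies, since it allows the kernels to change between rounds.
The expected reward in round $t$ is $\E[f_t(S_t)+f_t(S'_t)]/2$.
Summing as in Theorem~\ref{thm:main}, we find that $\E[\max_O\sum_tf_t(O)]$ is at most $4+2/\ell$ times the expected total reward, plus $4|\caU|\rho(N,T)$.
Finally, $1/(4+2/\ell)\ge1/4-\eps$.
\end{proof}

\subsection{Bandit feedback}
Algorithm~\ref{alg:main} queries only feasible sets, so each query can be simulated by playing it.
Let $0<\eps<1/2$ and $\ell=\lceil1/\eps\rceil$.
In round $t$, draw $S_t$ as in Algorithm~\ref{alg:game}.
With probability $1-\eps$, play $S_t$ and set $\hat\bg_t=\mathbf 0$.
Otherwise draw a view $a$ and a sign $\sigma\in\{-1,1\}$ uniformly.
Play a sample from $K_a(S_t,\cdot)$ if $\sigma=1$, and play $S_t$ if $\sigma=-1$.
On observing the reward $r$, set $\hat\bg_t=(2N/\eps)\sigma r\,\be_a$.
The weights $\bp_t$ are computed from the vectors $\hat\bg_s$, with $B=2N/\eps$.

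\begin{theorem}
For every fixed sequence of monotone submodular functions $f_t:2^E\to[0,1]$, this bandit algorithm has expected $(1/2-\eps)$-regret at most $n^{O(1/\eps)}\sqrt T$.
\end{theorem}
\begin{proof}
Given the past and $S_t$, the mean of $\hat\bg_t$ is the vector $\bg_t$ of \eqref{eq:gain}.
In particular, $\E[\bp_t^\top\hat\bg_t]=\E[\bp_t^\top\bg_t]\le1/L$ by Lemma~\ref{lem:walk}.
Theorem~\ref{thm:hedge} now gives, for each view $a$,
\[
\E\Big[\sum_tg_t(a)\Big]\le\hat\rho:=\frac{2N}{\eps}\sqrt{2T\ln N}+\sqrt T.
\]
The best matching $O$ is not random.
Summing \eqref{eq:views} and taking expectations,
\[
\sum_tf_t(O)\le\Big(2+\frac1\ell\Big)\E\Big[\sum_tf_t(S_t)\Big]+2|\caU|\hat\rho.
\]
Rewards are nonnegative, so the expected total reward is at least $(1-\eps)\E[\sum_tf_t(S_t)]$.
The theorem follows from $(1-\eps)/(2+1/\ell)\ge1/2-\eps$.
\end{proof}

\subsection{Intersection of $k$ matroids}
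Let $\caX$ now be the family of common independent sets of matroids $\caM_1,\dots,\caM_k$ on a set $E$ of size $m$.
An exchange in a matroid may depend on all of $O$, so views are no longer available.
We instead index moves that add a single element by points of $P$, the intersection of the $k$ independence polytopes.

We use the following exchange property (see, e.g., \cite{LMNS10}).
For independent sets $S$ and $I$ of a matroid, there is a map $\pi_I:I\setminus S\to(S\setminus I)\cup\{\bot\}$ such that $(S\setminus\{\pi_I(e)\})\cup\{e\}$ is independent for every $e\in I\setminus S$, and each element of $S$ has at most one preimage.
Such a map can be found by bipartite matching.

For $\bx\in P$ and each $i\in[k]$, write $\bx=\sum_I\lambda_{i,I}\bone_I$ as a convex combination of independent sets of $\caM_i$.
The kernel $K_\bx$ moves from $S$ as follows.
\begin{enumerate}
\item Select $e\in E\setminus S$ with probability $x(e)/m$. With the remaining probability, stay at $S$.
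\item For each $i\in[k]$, draw $I\ni e$ with probability $\lambda_{i,I}/x(e)$. Let $s_i=\pi_I(e)$, where the exchange map is that of $\caM_i$.
\item Move to $(S\setminus\{s_1,\dots,s_k\})\cup\{e\}$, which is independent in every matroid.
\end{enumerate}
In round $t$, the player takes $\bx_t$ from Theorem~\ref{thm:ogd}.
She draws $S_t$ as in Lemma~\ref{lem:walk}, with $K=K_{\bx_t}$, $S^0=\emptyset$, and $L=\lceil\sqrt T\rceil$.
After playing $S_t$, she sets $d_t(e)=f_t(S_t\cup\{e\})-f_t(S_t)$ for $e\in E$.
The projections and decompositions can be computed in polynomial time from independence oracles~\cite{GLS88}.

\begin{theorem}
For monotone submodular functions $f_t:2^E\to[0,1]$, this algorithm has expected $\frac1{k+1}$-regret at most $2m\sqrt T/(k+1)$.
\end{theorem}
\begin{proof}
Fix a round and drop the index $t$.
Let $w\ge0$ be the greedy weights of $f-f(\emptyset)$ on $S$, and put $w(\bot)=0$.
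By \eqref{eq:greedy} and \eqref{eq:split}, the move in step 3 changes $f$ by at least $d(e)-\sum_iw(s_i)$.
For each $i$ and $I$ we have $\sum_{e\in I\setminus S}w(\pi_I(e))\le w(S)\le f(S)$.
It follows that
\[
m\big(K_\bx f(S)-f(S)\big)\ge\bd^\top\bx-\sum_{i\in[k]}\sum_I\lambda_{i,I}f(S)=\bd^\top\bx-kf(S).
\]
Lemma~\ref{lem:walk} therefore gives $\E[\bd_t^\top\bx_t]\le k\E[f_t(S_t)]+m/L$.

For every $O\in\caX$ we have $\bone_O\in P$ and $f_t(O)\le f_t(S_t\cup O)\le f_t(S_t)+\bd_t^\top\bone_O$.
By Theorem~\ref{thm:ogd},
\[
\max_{O\in\caX}\sum_tf_t(O)\le\sum_tf_t(S_t)+\sum_t\bd_t^\top\bx_t+m\sqrt T.
\]
The expectation of the right-hand side is at most $(k+1)\E[\sum_tf_t(S_t)]+2m\sqrt T$.
\end{proof}

\end{document}
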